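\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{algorithmic,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\begin{frontmatter}

\title{On the Factorization of Strong and Direct Products of Digraphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected graphs and digraphs can be factored with respect to the Cartesian product in linear time. For the strong and the direct product, the known polynomial algorithms are superlinear unless the degrees are bounded, even for undirected graphs.

We give a deterministic algorithm that finds the prime factors of any connected digraph with respect to the strong product in $O(|V|+|E|)$ time and space. The same bound holds for the direct product of all digraphs that satisfy McKenzie's connectivity condition, with no thinness assumption, and in particular for all connected nonbipartite graphs. Instead of constructing a Cartesian skeleton, the algorithm recurses on a subgraph of at most half the size that retains all prime factors but one. We also show that it is NP-complete to decide whether a connected bipartite graph is a nontrivial direct product.
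\end{abstract}

\end{frontmatter}

\section{Introduction}

Writing a graph as a product gives a short description of it and reduces many questions about the graph to questions about its factors. A basic algorithmic problem is therefore how fast the \emph{prime factor decomposition} (PFD) can be found. We refer to \cite{Handbook} for background. In this section, $n$, $m$ and $\Delta$ denote the order, the size and the maximum degree of the input.

For connected undirected graphs, Imrich and Peterin \cite{IP07} compute the PFD w.r.t.\ the Cartesian product in linear time. The PFD is also unique for the strong product of connected graphs \cite{DI70,McK71} and for the direct product of connected nonbipartite graphs \cite{McK71}. The first polynomial algorithms for these two products are due to Feigenbaum and Sch\"affer \cite{FS92} and to Imrich \cite{Im98}. The best general bounds we are aware of are those of Hammack and Imrich \cite{HI14}: $O(m\,a(G)\Delta)$ for the strong product, where $a(G)$ is the arboricity, and $O(m\min(n^2,\Delta^3))$ for the direct product. Like Hellmuth's local algorithm \cite{He11}, these methods run in linear time when $\Delta$ is bounded.

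For digraphs, the Cartesian product can again be handled in linear time \cite{CT15}. McKenzie \cite{McK71} proved uniqueness of the PFD w.r.t.\ the direct product under a connectivity condition, and this covers the strong product of connected digraphs. Polynomial algorithms for the strong product appear in Becker's thesis \cite{Be02} and in the work of Hellmuth and Marc \cite{HM15}. The latter extend the Cartesian skeleton of \cite{FS92,HI09} to digraphs and obtain the bound $O(n^2(\log n)^2\Delta+m\Delta^3)$. For the direct product, the polynomial algorithms of Imrich and Kl\"ockl \cite{IK07,IK10} relax McKenzie's condition but need thinness assumptions, and Hellmuth and Marc propose extending them.

Here we reach linear time for both products. We show that the PFD of a connected digraph w.r.t.\ the strong product can be computed deterministically in $O(n+m)$ time and space (Theorem~\ref{thm:strong}). This follows from the same bound for the direct product of every digraph that satisfies McKenzie's condition (Theorem~\ref{thm:direct}). The bound is proportional to the size of the input, and it improves both results of \cite{HI14} for undirected graphs. For the direct product, McKenzie's condition cannot be replaced by ordinary connectedness unless $\mathrm P=\mathrm{NP}$: a theorem of Lalonde \cite{La81} implies that recognizing composite connected bipartite graphs is NP-complete (Proposition~\ref{prop:np}). The complexity of this problem was left open in \cite{CMM21}.

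Our main idea is to pass to a bipartite graph and to find in it a \emph{slice}, a subgraph with at most half of the edges in which only one prime factor has been cut down. Factoring the slice recursively gives a list of candidate factors, and the false candidates can all be discarded in linear total time. Some ingredients are known. The product of bipartite graphs used below is the fibre product over $K_2$; Wang \cite{Wa26} derives its unique factorization property from McKenzie's theory. Revising a tentative factorization during a graph search is the principle behind \cite{AHI92,IP07}. Recovering multiplicities by greatest common divisors is the usual treatment of non-thin graphs \cite{Handbook,HM15}.

\section{Preliminaries}

\subsection{Basic Notation}

A \emph{digraph} $G=(V,E)$ has a finite nonempty vertex set $V$ and an arc set $E\subseteq V\times V$. Loops are allowed, except where the strong product is concerned. Undirected graphs are regarded as symmetric digraphs, and a digraph is \emph{connected} if its underlying undirected graph is.

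A \emph{bigraph} $B=(R,C,E)$ is a bipartite graph with at least one edge and with an ordered pair of \emph{sides}, the \emph{rows} $R$ and the \emph{columns} $C$. We put $V(B)=R\cup C$ and $\|B\|=|E|$. We write $N(v)$ for the set of neighbors of $v$, $N(X)$ for $\bigcup_{v\in X}N(v)$, and $B[X]$ for the subgraph induced by $X$. Homomorphisms of bigraphs send rows to rows and columns to columns. An edge $rc$ is \emph{dominating} if $N(r)=C$ and $N(c)=R$. A connected bigraph is \emph{trivial} if it is a single edge.

The bigraph $B(G)$ of a digraph $G$ has a row $v^+$ and a column $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each arc $uv$. \emph{McKenzie's condition} says that $B(G)$ is connected. For $|V|\ge2$, this means that any two vertices are linked by a chain in which consecutive vertices have a common out-neighbor, and also by such a chain for in-neighbors.

Inputs are given by adjacency lists. All algorithms are deterministic and run on a unit-cost random access machine with words of logarithmic length. To compute a PFD means to output the prime factors and the coordinates of every vertex.

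\subsection{The Products $\times$, $\boxtimes$ and $\otimes$}

The \emph{direct product} $G_1\times G_2$ has vertex set $V(G_1)\times V(G_2)$, and $(u_1,u_2)(v_1,v_2)$ is an arc if $u_1v_1\in E(G_1)$ and $u_2v_2\in E(G_2)$. For a loopless digraph $G$, let $G^\circ$ be obtained by adding a loop at every vertex. The \emph{strong product} is defined by $(G_1\boxtimes G_2)^\circ=G_1^\circ\times G_2^\circ$. A digraph with more than one vertex is \emph{prime} w.r.t.\ a product if it is not the product of two digraphs with more than one vertex each.

\begin{thm}[\cite{McK71}]
If $B(G)$ is connected, then the PFD of $G$ w.r.t.\ the direct product is unique up to isomorphism and the order of the factors.
\end{thm}

The product $B_1\otimes B_2$ of two bigraphs has rows $R_1\times R_2$ and columns $C_1\times C_2$, and two vertices are adjacent if they are adjacent in both coordinates. Thus $B(G_1\times G_2)=B(G_1)\otimes B(G_2)$ and $\|B_1\otimes B_2\|=\|B_1\|\,\|B_2\|$. The empty product is the trivial bigraph. For $X_i\subseteq V(B_i)$, let $X_1\otimes X_2$ be the set of pairs in $X_1\times X_2$ whose entries are both rows or both columns. Then
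\begin{equation}\label{eq:nbh}
N((v_1,v_2))=N(v_1)\times N(v_2),\qquad N(X_1\otimes X_2)=N(X_1)\otimes N(X_2).
\end{equation}
A product of bigraphs is connected if and only if its factors are. Indeed, walks project to walks, and two walks of equal parity can be padded to equal length by going back and forth along an edge.

A \emph{decomposition} of a connected bigraph $B$ is an isomorphism onto a product, and we use it to identify $B$ with that product. A nontrivial connected bigraph is \emph{prime} if it has no decomposition into two nontrivial factors. A decomposition into primes is a PFD. We say that $B$ has a \emph{unique} PFD if the projections of any two PFDs agree up to their order and up to isomorphisms of the factors. Every decomposition can be refined to a PFD. Hence, if the PFD is unique, every decomposition arises from it by grouping factors.

\subsection{The Relation $S$ and Thinness}

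Two vertices of a connected bigraph $B$ are in relation $S$ if they have the same neighborhood, and $B$ is \emph{thin} if all $S$-classes are singletons. The quotient $B/S$ is connected and thin, and the quotient map $p$ satisfies $p(N(v))=N(p(v))$. Since neighborhoods are nonempty, \eqref{eq:nbh} gives
\begin{equation}\label{eq:quot}
(B_1\otimes B_2)/S=B_1/S\otimes B_2/S .
\end{equation}
In particular, a connected product is thin if and only if its factors are.

For a family of bigraphs $(F_i)_{i\in I}$ and $J\subseteq I$, we write $F_J=\bigotimes_{i\in J}F_i$.

\begin{lem}\label{lem:size}
If the $F_i$ are nontrivial, thin and connected, then each $F_i$ has at least two rows, two columns and three edges, and
\[ |V(F_J)|\le 2\,(3/4)^{|J|}\,\|F_J\|. \]
In particular, $|J|^d\,|V(F_J)|=O(\|F_J\|)$ for every fixed $d$.
\end{lem}

\begin{proof}
Let $F_i$ have $e$ edges and sides of sizes $r\ge c$. If $c=1$, then thinness forces $r=1$. So $c\ge2$, and $e\ge r+c-1\ge3$. By thinness, at most $c$ vertices of the larger side have degree one, whence $e\ge 2r-c$. Adding the two bounds gives $2e\ge3r-1$. Thus $r\le\frac34e$ if $r\ge3$, and for $r=2$ this follows from $e\ge 3$. Now multiply over $i\in J$.
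\end{proof}

We number the vertices and edges of $F_J$ in mixed radix. Multiplying one factor at a time constructs $F_J$ in $O(\|F_J\|)$ time, because the sizes grow geometrically.

\subsection{Two Subroutines}

The first subroutine is radix sorting \cite[Section 3.2]{AHU}. Given nonempty lists over $\{1,\dots,M\}$ of total length $\ell$, it assigns to them in $O(\ell+M)$ time \emph{names} $1,2,\dots$ such that two lists get the same name exactly if they are equal. The same holds if the lists are regarded as sets. In particular, $B/S$ can be computed in $O(\|B\|)$ time.

An index $i$ is \emph{essential} for a function $f$ on $D_1\times\dots\times D_j$ if the value of $f$ can be changed by changing only the $i$-th argument.

\begin{lem}\label{lem:ess}
Let $|D_i|\ge2$ for all $i$, and let $f:D_1\times\dots\times D_j\to\{1,\dots,M\}$ be given as a table. Then all essential indices can be found in $O(M+\prod_i|D_i|)$ time.
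\end{lem}

\begin{proof}
Cut the table into lists of length $|D_j|$, one for each choice of the first $j-1$ arguments. The index $j$ is essential if and only if some list is not constant. Now replace each list by its name. The new table is at most half as large, its values are bounded by its size, and it has the same essential indices among $1,\dots,j-1$. Repeat.
\end{proof}

\section{Labelings and Slices}\label{sec:label}

In this section, $B$ is a thin connected bigraph and $(F_i)_{i\in I}$ is a family of nontrivial thin connected bigraphs, which we think of as candidate factors of $B$. We label a part of $B$ by vertices of $F_J$ and extend the labeling, giving up a candidate whenever the extension fails. The main point is that candidates are given up only in the factor of $B$ in which the labeling grows.

\begin{defi}
For $J\subseteq I$, a \emph{$J$-labeling} of $B$ is a pair $(L,p)$ consisting of a nonempty set $L\subseteq V(B)$ and a side-preserving map $p:L\to V(F_J)$ such that
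\begin{equation}\label{eq:lab}
p(N(v)\cap L)=N(p(v))\qquad\text{for all }v\in L.
\end{equation}
To \emph{drop} an index $i\in J$ means to replace $J$ by $J\setminus\{i\}$ and to compose $p$ with the projection onto $F_{J\setminus\{i\}}$.
\end{defi}

Projections map neighborhoods onto neighborhoods, so dropping an index preserves \eqref{eq:lab}. Since $F_J$ is connected, \eqref{eq:lab} also shows that $p$ maps the edges of $B[L]$ onto the edges of $F_J$.

\begin{defi}
Fix \emph{anchor sets} $A_i\subseteq V(F_i)$ with $N(A_i)=V(F_i)$. Put $A_J=\bigotimes_{i\in J}A_i$, where $A_\emptyset=V(F_\emptyset)$. The vertices of $L^*=p^{-1}(A_J)$ are \emph{active}. The labeling is \emph{closed} if $N(L^*)=L$.
\end{defi}

By \eqref{eq:lab}, we always have $L\subseteq N(L^*)$. If all labeled vertices are active, as is the case for $J=\emptyset$, then the labeling is closed if and only if $L=V(B)$.

Suppose that $B=H\otimes K$ and that $J$ is the disjoint union of $J_H$ and $J_K$. Let $L=L_H\otimes L_K$ and $p=p_H\otimes p_K$, where $p_H$ and $p_K$ take values in $F_{J_H}$ and $F_{J_K}$, and where $L_H$ and $L_K$ each meet both sides. Then we write $(L,p)=(L_H,p_H)\otimes(L_K,p_K)$. By \eqref{eq:nbh}, this pair is a labeling if and only if both factors are, and it is closed if and only if both factors are.

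\begin{algorithm}[t]
\caption{\texttt{Spread}}\label{alg:spread}
\begin{algorithmic}[1]
\STATE \textbf{INPUT:} a $J$-labeling $(L,p)$ of $B$;
\WHILE{$(L,p)$ is not closed}
 \STATE let $Z$ be the set of rows in $N(L^*)\setminus L$ or, if there are none, the set of columns in $N(L^*)\setminus L$;
 \STATE $T(v)\gets p(N(v)\cap L)$ for all $v\in Z$;
 \WHILE{some $T(v)$ is not the neighborhood of a vertex of $F_J$}
  \STATE for one such $v$, find $i\in J$ such that $T(v)$ is not of the form $N_{F_i}(x)\times T'$;\label{l:find}
  \STATE drop $i$ and project all sets $T(u)$ accordingly;
 \ENDWHILE
 \STATE for all $v\in Z$, define $p(v)$ by $N(p(v))=T(v)$, and set $L\gets L\cup Z$;\label{l:label}
 \STATE if $p(Z)$ is not a whole side of $F_J$, drop an index that is essential for the indicator function of $p(Z)$ on that side;\label{l:full}
\ENDWHILE
\STATE \textbf{OUTPUT:} the closed labeling $(L,p)$;
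\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:spread} extends a labeling until it is closed. An iteration of its outer loop is called a \emph{round}. Line~\ref{l:full} is needed only for the running time.

\begin{lem}\label{lem:spread}
Algorithm~\ref{alg:spread} is well defined and returns a closed labeling. If $B=H\otimes K$ and the input is $(L_H,p_H)\otimes(L_K,p_K)$ with $(L_K,p_K)$ closed, then no index of $J_K$ is dropped, and the output has the form $(L_H',p_H')\otimes(L_K,p_K)$.
\end{lem}

\begin{proof}
Each $T(v)$ is a nonempty subset of one side of $F_J$. If it has the form $N_{F_i}(x_i)\times T'_i$ for every $i\in J$, then it equals $\prod_{i\in J}N_{F_i}(x_i)$ and is a neighborhood. Hence the index in Line~\ref{l:find} exists. The vertex $p(v)$ in Line~\ref{l:label} is unique because $F_J$ is thin.

As $Z$ lies in one side, \eqref{eq:lab} holds for all $v\in Z$ after Line~\ref{l:label}. If $u$ was labeled earlier and is adjacent to $v\in Z$, then $p(u)\in T(v)=N(p(v))$, so \eqref{eq:lab} persists for $u$. The indicator function in Line~\ref{l:full} is not constant and therefore has an essential index. Every round enlarges $L$, so the algorithm terminates.

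For the second assertion, consider one round. Since $N(L_K^*)=L_K$, we have
\[ N(L^*)\setminus L=(N(L_H^*)\setminus L_H)\otimes L_K. \]
Thus $Z=Z_H\otimes L_K$ for a subset $Z_H$ of one side of $H$. For $(h,k)\in Z$,
\[ T((h,k))=p_H(N(h)\cap L_H)\times N(p_K(k)). \]
Therefore Line~\ref{l:find} never selects an index of $J_K$, and the new label of $(h,k)$ is $(p_H'(h),p_K(k))$, where $p'_H(h)$ depends on $h$ only. Finally, $p_K$ is surjective, so $p(Z)$ is the product of $p'_H(Z_H)$ with a whole side of $F_{J_K}$. Hence Line~\ref{l:full} does not select an index of $J_K$ either.
\end{proof}

We now define the subgraphs on which the algorithm recurses.

\begin{defi}
Let $B$ be nontrivial. A connected induced subgraph $B'$ of $B$ with at least one edge is a \emph{slice} if, for every PFD $B=P_1\otimes\dots\otimes P_s$, there are an index $t$ and a subgraph $H'$ of $P_t$ such that
\[ B'=P_1\otimes\dots\otimes P_{t-1}\otimes H'\otimes P_{t+1}\otimes\dots\otimes P_s . \]
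\end{defi}

Small slices are easy to find in the presence of a dominating edge.

\begin{lem}\label{lem:dom}
Let $B=(R,C,E)$ be nontrivial with a dominating edge $r_0c_0$. Let $y$ have maximum degree in $C\setminus\{c_0\}$, and let $x$ have maximum degree in $R\setminus N(y)$. Then
\[ B_1=B[N(y)\cup C]\qquad\text{and}\qquad B_2=B[(R\setminus N(y))\cup N(x)] \]
are slices with dominating edges, and one of them has at most $\|B\|/2$ edges.
\end{lem}

\begin{proof}
By thinness $N(y)\ne R$, so $x$ exists. The edges $r_0c_0$ and $xc_0$ are dominating in $B_1$ and $B_2$, respectively. Thus both subgraphs are connected, and they have no edge in common.

Fix a PFD and choose a factor $H=P_t$ in which $y$ and $c_0$ differ. Write $B=H\otimes K$, and use the subscripts $H$ and $K$ for coordinates. The edge $r_{0,K}c_{0,K}$ is dominating in $K$. Hence the column $y'=(y_H,c_{0,K})\ne c_0$ satisfies $N(y')\supseteq N(y)$. Maximality of the degree and thinness give $y=y'$. So $N(y)$ is the product of $N(y_H)$ with the set of all rows of $K$, and $R\setminus N(y)$ has the same form.

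It follows that $x'=(x_H,r_{0,K})$ lies in $R\setminus N(y)$. Since $N(x')\supseteq N(x)$, we get $x=x'$ as before. Thus $N(x)$ is the product of $N(x_H)$ with the set of all columns of $K$. Both $B_1$ and $B_2$ therefore have the form $H'\otimes K$.
\end{proof}

In general, choose a row $r_0$ of maximum degree and a column $c_0$ of maximum degree in $N(r_0)$. We call $W=B[N(r_0)\cup N(c_0)]$ a \emph{window} of $B$. The edge $r_0c_0$ is dominating in $W$, and $W=B$ if $B$ has a dominating edge.

Suppose that $W/S$ has a unique PFD $W/S=F_I$. Let $A_i$ consist of the $i$-th coordinates of the classes of $r_0$ and $c_0$. These two vertices form a dominating edge of $F_i$, so $A_i$ is an anchor set. Start with $L=V(W)$, $J=I$ and the quotient map $p:W\to F_I$. As long as $J\ne\emptyset$, perform the following \emph{phase}: drop an arbitrary index, and then run Algorithm~\ref{alg:spread}.

\begin{lem}\label{lem:window}
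If $B$ is nontrivial, then there is at least one phase. Let $(L,p)$ be the $J$-labeling at the beginning of the last phase, and choose an edge $ab$ of $F_J$ for which $B[p^{-1}(\{a,b\})]$ has the fewest edges. Then every component of this subgraph is a slice with at most $\|B\|/3$ edges.
\end{lem}

\begin{proof}
A row with the same neighbors in $W$ as $r_0$ is adjacent to all of $N(r_0)$. It equals $r_0$, by maximality of the degree and thinness of $B$. The same argument applies to $c_0$, since all columns of $W$ lie in $N(r_0)$. So $\{r_0\}$ and $\{c_0\}$ are $S$-classes of $W$. This has two consequences. First, $L^*=\{r_0,c_0\}$ initially, so the initial labeling is closed. Second, if $W/S$ were trivial, then $r_0c_0$ would be a component of $B$. Hence $I\neq\emptyset$.

Fix a PFD $B=P_1\otimes\dots\otimes P_s$. By \eqref{eq:nbh}, we have $W=W_1\otimes\dots\otimes W_s$ with induced subgraphs $W_u$ of $P_u$. By \eqref{eq:quot} and uniqueness, the decomposition $W/S=\bigotimes_uW_u/S$ arises by grouping the $F_i$. Thus the initial labeling is a product $\bigotimes_u(L_u,p_u)$ of closed $J_u$-labelings of the $P_u$, where $J$ is the disjoint union of the $J_u$.

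Suppose that a phase starts with such a product and first drops an index of $J_t$. Apply Lemma~\ref{lem:spread} with $H=P_t$ and $K=\bigotimes_{u\ne t}P_u$. It shows that the phase ends with such a product again, and that only the $t$-th factor has changed.

The last phase ends with $J=\emptyset$. So at its beginning there is a $t$ with $J=J_t\ne\emptyset$ and $J_u=\emptyset$ for all $u\ne t$. Closedness gives $L_u=V(P_u)$ for $u\neq t$. Hence $L=L_t\otimes V(K)$, and $p$ depends on the $t$-th coordinate only. Therefore $B[p^{-1}(\{a,b\})]=P_t[p_t^{-1}(\{a,b\})]\otimes K$. By \eqref{eq:lab} this subgraph has no isolated vertices, and each of its components has the form $H'\otimes K$. Different edges of $F_J$ give edge-disjoint subgraphs, and $\|F_J\|\ge3$.
\end{proof}

\section{Algorithms}

The computation has two levels. Algorithm~\ref{alg:bigraph} factors a thin connected bigraph by finding a slice, factoring it recursively and lifting the result. Algorithm~\ref{alg:digraph} applies this to $B(G)/S$ and then decides which of the factors have to be combined to give factors of $G$. We treat the construction of slices in Section~\ref{sec:cost}, bigraphs in Section~\ref{sec:bigraph} and digraphs in Section~\ref{sec:digraph}. Section~\ref{sec:np} contains the hardness result.

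\begin{algorithm}[t]
\caption{PFD of thin bigraphs w.r.t.\ $\otimes$}\label{alg:bigraph}
\begin{algorithmic}[1]
\STATE \textbf{INPUT:} a thin connected bigraph $B$;
\STATE if $B$ is trivial, return the empty product;
\IF{$B$ has a dominating edge}
 \STATE let $B'$ be the smaller slice of Lemma~\ref{lem:dom};
\ELSE
 \STATE choose a window $W$ and compute the PFD of $W/S$ recursively;
 \STATE let $B'$ be a slice as in Lemma~\ref{lem:window};
\ENDIF
\STATE compute the PFD of $B'/S$ recursively;
\STATE lift it to $B$ by Proposition~\ref{prop:lift};
\STATE \textbf{OUTPUT:} the PFD of $B$;
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{PFD of digraphs w.r.t.\ $\times$}\label{alg:digraph}
\begin{algorithmic}[1]
\STATE \textbf{INPUT:} a digraph $G$ such that $B(G)$ is connected;
\STATE compute the pair $(B,w)$ of $G$, and the PFD $B=F_I$ with Algorithm~\ref{alg:bigraph};
\STATE compute the atoms of $(\rho_i)_{i\in I}$ and of $(\gamma_i)_{i\in I}$, and the finest partition $\mathcal P$ of $I$ that is coarser than both;\label{l:marg}
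\STATE compute the atoms $U_1,\dots,U_s$ of $(X_i)_{i\in I}$, treating each block of $\mathcal P$ as one variable;\label{l:atoms}
\STATE compute $w_1,\dots,w_s$ and $g$ as in Lemma~\ref{lem:primes};
\STATE \textbf{OUTPUT:} the digraphs $G(F_{U_t},w_t)$, and $K_\ell^\circ$ for each prime factor $\ell$ of $g$, with multiplicity;
\end{algorithmic}
\end{algorithm}

\subsection{Algorithmic Construction of Slices}\label{sec:cost}

\begin{prop}\label{prop:time}
Starting from an $I$-labeling of $B$, any sequence of drops and of calls of Algorithm~\ref{alg:spread} on a non-closed labeling can be carried out in $O(\|B\|)$ total time.
\end{prop}

\begin{proof}
Put $m=\|B\|$, $\kappa=|I|$ and $\nu=|V(F_I)|$, and let $\beta=\|F_J\|$ for the current set $J$. Labelings are surjective on edges, so $\|F_I\|\le m$. There are at most $\kappa$ drops, each of them divides $\beta$ by at least $3$, and $\kappa^2\nu=O(m)$ by Lemma~\ref{lem:size}. We may therefore \emph{charge $O(\beta+\kappa\nu)$ operations to every drop}.

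\emph{Bookkeeping.} A label is stored as a vertex of $F_I$ that projects onto it, and the stored value is never changed. After a drop, we rebuild $F_J$, the set $A_J$ and a table for the projection $V(F_I)\to V(F_J)$. Labeled vertices that are not active are kept in one list per stored value, so the lists that become active are found within the charge.

An active vertex stays active. When it becomes active, we scan its adjacency list and add its unlabeled neighbors to a pool of rows or a pool of columns. The two pools represent $N(L^*)\setminus L$, and they tell us whether the labeling is closed. When $v$ enters $Z$, we scan its adjacency list and record $T(v)$ as the list of distinct values stored at its labeled neighbors. This list has length at most $\min(\deg v,\nu)$, and it is projected only when it is used. Each adjacency list is scanned at most twice.

\emph{The inner loop.} We process $Z$ in batches. A batch is formed by taking unprocessed vertices until their lists have total length at least $\beta$ or $Z$ is exhausted. Its total length $\ell$ is thus at most $\beta+\nu$. By naming the projected lists together with all neighborhoods of $F_J$, we identify in $O(\beta+\ell)$ time those that are neighborhoods. If all of them are, the batch is \emph{successful} and its labels are stored. They remain correct after later drops, since projections map $N(a)$ onto the neighborhood of the image of $a$.

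Otherwise, take a set $T(v)$ of the batch that is not a neighborhood. For each $i\in J$, compute its projections to $F_i$ and to $F_{J\setminus\{i\}}$. Test whether the product of their sizes is $|T(v)|$, and whether the first of them is a neighborhood in $F_i$. This finds the index of Line~\ref{l:find} in $O(|J|\,|V(F_J)|+\sum_{i\in J}\|F_i\|)=O(\beta)$ time. We drop the index, return the batch to the unprocessed vertices, and charge all this work to the drop.

A successful batch that is not the last of its round has $\ell\ge\beta$, so its cost is bounded by a constant times the degree sum of its vertices. The last batch and Line~\ref{l:full} cost $O(\beta)$ beyond such a degree sum, by Lemma~\ref{lem:ess}. If Line~\ref{l:full} drops an index, we charge this amount to the drop. If it does not, then $p(Z)$ is a whole side of $F_J$, and \eqref{eq:lab} gives $\sum_{v\in Z}\deg v\ge\beta$. Each vertex belongs to $Z$ in at most one round, so the total time is $O(m)$.
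\end{proof}

Stored labels never change. Hence the labeling at the beginning of a phase can be recovered from the set $J$ and the set of vertices labeled at that moment; it suffices to record the order in which vertices are labeled. Sorting the edges by their labels then yields the slice of Lemma~\ref{lem:window} in $O(\|B\|)$ time, once the PFD of $W/S$ is known. The slice of Lemma~\ref{lem:dom} is clearly found in $O(\|B\|)$ time as well.

\subsection{Factoring thin Bigraphs w.r.t.\ $\otimes$}\label{sec:bigraph}

All prime factors of $B$ but one occur among the prime factors of $B'/S$. We now separate them from the false candidates. Testing the candidates one at a time would cost a logarithmic factor. To avoid this, the tests that may have to be repeated look at only a small fraction of the edges.

\begin{prop}\label{prop:lift}
Let $B'$ be a slice of a thin connected bigraph $B$ with $\|B'\|<\|B\|$, and suppose that $B'/S$ has a unique PFD $F_I$. Then $B$ has a unique PFD, and it can be computed from that of $B'/S$ in $O(\|B\|)$ time.
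\end{prop}

\begin{proof}
Fix an arbitrary PFD of $B$. The computation below does not refer to it, and we show that the output agrees with it. This proves both assertions. Put $m=\|B\|$.

Write $B=H\otimes K$ and $B'=H'\otimes K$, where $H$ is one of the fixed prime factors and $K$ is the product of the others. Then $B'/S=H'/S\otimes K$. By uniqueness, we may identify the fixed prime factors of $K$ with the $F_i$, $i\in I_K$, for some $I_K\subseteq I$. The quotient map $p:B'\to F_I$ is an $I$-labeling of $B$, and with $J=I$ it satisfies
\begin{equation}\label{eq:inv}
I_K\subseteq J\qquad\text{and}\qquad p=p_H\otimes\id_K\ \text{ for some map }p_H.
\end{equation}
We maintain \eqref{eq:inv} throughout.

\medskip\noindent\emph{Step 1: Label all vertices.}
Run Algorithm~\ref{alg:spread} with the anchor sets $A_i=V(F_i)$. The labeling $(V(K),\id_K)$ is closed, so \eqref{eq:inv} is preserved by Lemma~\ref{lem:spread}. All labeled vertices are active, hence $L=V(B)$ afterwards. The time is $O(m)$ by Proposition~\ref{prop:time}.

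\medskip\noindent\emph{Step 2: Equalize the fibers.}
For a vertex $a$ of $F_J$ put $V_a=p^{-1}(a)$. For an edge $e$ of $F_J$, let $E_e$ be the list of edges of $B$ that are mapped to $e$. Drop all indices that are essential for the function $e\mapsto|E_e|$ on $\prod_{i\in J}E(F_i)$. By \eqref{eq:inv}, none of them lies in $I_K$. This takes $O(m)$ time by Lemma~\ref{lem:ess}. From now on, also after further drops, all lists $E_e$ have the same length $\mu=m/\|F_J\|$. After a drop they are updated by concatenation in $O(\|F_J\|)$ time.

\medskip\noindent\emph{Step 3: Match the fibers.}
In each $F_i$, fix a spanning tree and a root edge in it. Let $\varphi_i$ exchange the ends of the root edge and send every other vertex to its neighbor in the tree on the way to that edge. Let $\varphi$ act on $V(F_J)$ by $\varphi_i$ in each coordinate. Then $\varphi(a)$ is adjacent to $a$. On each side, $\varphi^2$ has a single fixed point, the \emph{root}, to which its iterates lead every vertex of that side. For every $a\in V(F_J)$, with $b=\varphi(a)$ and $a'=\varphi(b)$, we test two conditions.
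\begin{enumerate}[(C1)]
\item For $d\in\{a,a'\}$, distinct vertices of $V_d$ have distinct sets of neighbors in $V_b$.
\item For each $u\in V_a$, there is $\sigma(u)\in V_{a'}$ with $N(\sigma(u))\cap V_b=N(u)\cap V_b$.
\end{enumerate}

Suppose that (C1) fails for $u=(h,k)$ and $u'=(h',k')$ in $V_d$. Then $k=k'$ by \eqref{eq:inv}. Put
\[ x=d,\qquad D=p(N(u)\,\triangle\,N(u')), \]
where $\triangle$ denotes symmetric difference. The set $D\subseteq N(x)$ is nonempty because $B$ is thin, and $b\in N(x)\setminus D$. Moreover, $D=p_H(N(h)\triangle N(h'))\times N(k)$.

Suppose that (C2) fails for $u=(h,k)\in V_a$. Put
\[ x=b,\qquad D=p(\{z\in V(B): N(z)\cap V_b=N(u)\cap V_b\}). \]
As $N(u)\cap V_b\ne\emptyset$, we have $D\subseteq N(x)$. Also $a\in D$ and $a'\in N(x)\setminus D$. Write $b=(b_H,b_K)$, so that $V_b=p_H^{-1}(b_H)\times\{b_K\}$. A vertex $z=(z_H,z_K)$ has the same neighbors in $V_b$ as $u$ if and only if $z_K\in N(b_K)$ and $z_H$ has the same neighbors in $p_H^{-1}(b_H)$ as $h$.

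In both cases, $D$ is a nonempty proper subset of $N(x)=\prod_{i\in J}N(x_i)$ of the form $D_H\times\prod_{i\in I_K}N(x_i)$. Move from an element of $D$ to an element of $N(x)\setminus D$ by changing one coordinate at a time. Membership in $D$ changes at some index $i$, and necessarily $i\notin I_K$. We drop $i$ and restart Step~3. Eventually (C1) and (C2) hold for all $a$.

To bound the time of one attempt, put $\lambda=\mu\,|V(F_J)|$. Lemma~\ref{lem:size} gives $\lambda\le2(3/4)^{|J|}m$. By \eqref{eq:lab}, each $V_a$ has at most $\mu$ vertices, and its degree sum is $\mu\deg a\le\lambda$. In particular $|V(B)|\le\lambda$, so we can update all labels. The tests for one vertex $a$ read only the two lists that belong to the edges $ab$ and $a'b$. After renumbering the vertices in these lists, they take $O(\mu)$ time by naming. The set $D$ is found in $O(\lambda)$ time by scanning the edges at $V_d$ or at $V_b$. Thus one attempt costs $O(\lambda+\|F_J\|)$. Since $|J|$ decreases from one attempt to the next, the total is $O(m)$.

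\medskip\noindent\emph{Step 4: Define the remaining coordinate.}
By (C1), the map $\sigma$ is uniquely defined, it is injective on each $V_a$, and it is the identity on the fibers of the two roots. Let $q(u)$ be the value at which $u,\sigma(u),\sigma^2(u),\dots$ becomes constant. All these values are found in $O(|V(B)|)$ time. The map $q$ is injective on each $V_a$, so $(q,p)$ is injective on $V(B)$.

We claim that $q((h,k))$ does not depend on $k$. Write $\varphi=\varphi_H\otimes\varphi_K$. The vertex $\varphi_K(k)$ is adjacent to both $k$ and $\varphi_K^2(k)$. Hence $\sigma((h,k))=(h',\varphi_K^2(k))$, where $h'$ is the unique vertex with $p_H(h')=\varphi_H^2(p_H(h))$ that has the same neighbors as $h$ in $p_H^{-1}(\varphi_H(p_H(h)))$. This description of $h'$ does not involve $k$. The iterates of $\varphi_K^2$ send $k$ to the root of its side, and the claim follows.

\medskip\noindent\emph{Step 5: Compare the edges.}
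For $e\in E(F_J)$ let
\[ Q(e)=\{(q(u),q(v)): uv\in E_e\}. \]
Name first the pairs and then the sets $Q(e)$. Use Lemma~\ref{lem:ess} to find the set $J_1$ of essential indices of $Q$, and put $J_0=J\setminus J_1$. This takes $O(m)$ time. By \eqref{eq:inv} and Step~4, we have $I_K\subseteq J_0$.

Let $p_0$ and $p_1$ be the components of $p$ in $F_{J_0}$ and $F_{J_1}$. Put $\pi=(q,p_1)$, and let $H^*$ be the bigraph whose vertices and edges are the images under $\pi$ of those of $B$. Then
\[ (\pi,p_0):B\longrightarrow H^*\otimes F_{J_0} \]
is an injective homomorphism. It is also surjective on edges. Indeed, let $uv$ be an edge with $p(uv)=(e_1,e_0)$, and let $e_0'$ be any edge of $F_{J_0}$. Then $(q(u),q(v))\in Q((e_1,e_0))=Q((e_1,e_0'))$, so some edge of $B$ is mapped to $(\pi(uv),e_0')$. As there are no isolated vertices, $(\pi,p_0)$ is an isomorphism. We output the factors $H^*$ and $F_i$, $i\in J_0$, with these projections. By Lemma~\ref{lem:size}, the output has size $O(m)$.

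By \eqref{eq:inv} and Step~4, this isomorphism has the form $\theta\otimes\id_K$. So $\theta$ is an isomorphism from $H$ onto $H^*\otimes F_{J_0\setminus I_K}$. The factor $H^*$ is nontrivial, because $\|F_{J_0}\|\le\|B'\|<\|B\|$. Since $H$ is prime, $J_0=I_K$, and the output agrees with the fixed PFD.
\end{proof}

The uniqueness in the next theorem is due to Wang \cite{Wa26}. Our induction proves it again.

\begin{thm}\label{thm:bigraph}
Every thin connected bigraph $B$ has a unique PFD, and Algorithm~\ref{alg:bigraph} computes it in $O(\|B\|)$ time and space.
\end{thm}

\begin{proof}
We use induction on $\|B\|$; the trivial case is clear. If $B$ has no dominating edge, then $W\ne B$ and hence $\|W/S\|<\|B\|$. So $W/S$ has a unique PFD, and Lemma~\ref{lem:window} applies. In either case, $B'$ is a slice with $\|B'\|\le\|B\|/2$. The induction hypothesis for $B'/S$ and Proposition~\ref{prop:lift} give uniqueness and correctness.

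Let $\tau(m)$ be the maximum running time on inputs with at most $m$ edges, and let $\tau_1(m)$ be the same for inputs with a dominating edge. The bigraph $W/S$ has a dominating edge, and so does $B'/S$ when $B'$ comes from Lemma~\ref{lem:dom}. Section~\ref{sec:cost} and Proposition~\ref{prop:lift} therefore give
\[ \tau_1(m)\le\tau_1(m/2)+O(m),\qquad \tau(m)\le\tau_1(m)+\tau(m/2)+O(m). \]
Hence $\tau(m)=O(m)$. All arrays used in a call are linear in the size of its input, so the space is $O(m)$ as well.
\end{proof}

\subsection{Factoring Digraphs w.r.t.\ $\times$ and $\boxtimes$}\label{sec:digraph}

Let $G$ be a digraph with $n$ vertices and $m$ arcs such that $B(G)$ is connected. Then $m\ge2n-1$. The bigraph $B=B(G)/S=(R,C,E)$ forgets the sizes of the $S$-classes, and it forgets which row belongs to which column. Both are recorded by the weights
\[ w(r,c)=|\{v\in V(G):v^+\in r,\ v^-\in c\}|,\qquad (r,c)\in R\times C. \]
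We store only the nonzero weights, and call $(B,w)$ the \emph{pair} of $G$.

Conversely, let $B$ be thin and connected, and let $w$ be a nonnegative integer function on $R\times C$ whose row sums and column sums are all positive. Define the digraph $G(B,w)$ to have $w(r,c)$ vertices of type $(r,c)$, with an arc from a vertex of type $(r,c)$ to a vertex of type $(r',c')$ exactly if $rc'\in E$. The bigraph of $G(B,w)$ arises from $B$ by replacing each vertex with a positive number of copies. So it is connected, and the pair of $G(B,w)$ is $(B,w)$. Clearly every $G$ as above is isomorphic to the digraph of its pair.

By \eqref{eq:quot}, the pair of $G_1\times G_2$ is $(B_1\otimes B_2,w_1\otimes w_2)$, where $w_1\otimes w_2$ multiplies the weights of the two coordinates. Thus the factorizations of $G$ correspond to those of its pair. The trivial bigraph with weight $g$ corresponds to $K_g^\circ$.

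It is convenient to express the factorization of $w$ in terms of independence. Let $(Y_i)_{i\in I}$ be random variables with finite ranges, and put $Y_U=(Y_i)_{i\in U}$. Call $U\subseteq I$ \emph{separating} if $Y_U$ and $Y_{I\setminus U}$ are independent. If $U$ and $U'$ are separating, then $Y_{U\cap U'}$, $Y_{U\setminus U'}$ and $Y_{I\setminus U}$ are mutually independent. So the separating sets form a Boolean algebra. Its \emph{atoms} partition $I$ into mutually independent groups.

Let $B=F_I$ be the PFD of $B$, and choose $v\in V(G)$ uniformly at random. Let $\rho_i$ and $\gamma_i$ be the $i$-th coordinates of the classes of $v^+$ and $v^-$, and put $X_i=(\rho_i,\gamma_i)$. The distribution of $X_I$ is $w/n$.

\begin{lem}\label{lem:primes}
Let $U_1,\dots,U_s$ be the atoms of $(X_i)_{i\in I}$. Let $w_t$ be the marginal of $w$ on $U_t$, divided by the greatest common divisor of its values. Let $g$ be the greatest common divisor of the values of $w$. Then
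\[ G\cong K_g^\circ\times G(F_{U_1},w_1)\times\dots\times G(F_{U_s},w_s), \]
and each $G(F_{U_t},w_t)$ is prime.
\end{lem}

\begin{proof}
By independence, $w$ is a scalar multiple of $w_1\otimes\dots\otimes w_s$. The values of this product have greatest common divisor $1$, so the scalar is $g$. This gives the isomorphism.

The bigraph $F_{U_t}$ is nontrivial, so $G(F_{U_t},w_t)$ has more than one vertex. Suppose that it is isomorphic to $G'\times G''$. By Theorem~\ref{thm:bigraph}, the pairs of $G'$ and $G''$ are $(F_U,w')$ and $(F_{U_t\setminus U},w'')$ for some $U\subseteq U_t$, with $w_t=w'\otimes w''$. Then $U$ is separating, so we may assume that $U=\emptyset$. Now $w'$ is the number $|V(G')|$, and it divides all values of $w_t$. Hence $|V(G')|=1$.
\end{proof}

\begin{lem}\label{lem:atoms}
Let a distribution of $(Y_1,\dots,Y_j)$ be given by a list of $M$ tuples with entries in $\{1,\dots,M\}$ and positive integer weights of sum $n$. Then its atoms can be computed in $O(j^3M)$ time.
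\end{lem}

\begin{proof}
Call the atoms of $(Y_1,\dots,Y_{l-1})$ old and those of $(Y_1,\dots,Y_l)$ new. A new atom $U$ with $l\notin U$ is a union of old atoms. An old atom $U'\subseteq U$ is independent of $U\setminus U'$, so it is separating for $(Y_1,\dots,Y_l)$, and hence $U'=U$. Conversely, an old atom that remains separating is a new atom. Thus the new atoms are the old atoms that remain separating, together with the complement of their union. Altogether $O(j^2)$ independence tests suffice.

For one test, compute by sorting the weight of each restricted tuple and the weights of its two parts. Check that $n$ times the first weight is the product of the other two. It suffices to check this on the support: both sides are nonnegative and have total sum $n^2$, so equality on the support forces both to vanish elsewhere. A test takes $O(jM)$ time.
\end{proof}

Applied directly to $(X_i)_{i\in I}$, this lemma would cost $O(|I|^3n)$, which need not be $O(m)$. This is the reason for Line~\ref{l:marg} of Algorithm~\ref{alg:digraph}.

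\begin{lem}\label{lem:marg}
Let $\mathcal P$ be the finest partition of $I$ that is coarser than both the atoms of $(\rho_i)_{i\in I}$ and the atoms of $(\gamma_i)_{i\in I}$. Then every separating set of $(X_i)_{i\in I}$ is a union of blocks of $\mathcal P$, and $m\ge(3/2)^{|\mathcal P|}\,n$.
\end{lem}

\begin{proof}
A set that is separating for $(X_i)$ is separating for $(\rho_i)$ and for $(\gamma_i)$. This proves the first assertion.

Let $w^+$ and $w^-$ be the row sums and the column sums of $w$. As in Lemma~\ref{lem:primes}, we have $w^\pm=g^\pm\bigotimes_{U\in\mathcal P}w_U^\pm$, with positive integers $g^\pm$ and positive integer functions $w^+_U$ and $w^-_U$ on the rows and on the columns of $F_U$. Let $n_U^\pm\ge2$ be the sum of the values of $w_U^\pm$, and put
\[ m_U=\sum_{rc\in E(F_U)}w_U^+(r)\,w_U^-(c). \]
This is the number of edges of the connected bigraph obtained from $F_U$ by replacing each vertex with as many copies as its weight. Hence
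\[ m_U\ge n_U^++n_U^--1\ge\tfrac34(n_U^++n_U^-)\ge\tfrac32\sqrt{n_U^+n_U^-}. \]
Now $n=g^+\prod_Un_U^+=g^-\prod_Un_U^-$, and therefore
\[ m=\sum_{rc\in E}w^+(r)\,w^-(c)=g^+g^-\prod_{U\in\mathcal P}m_U\ge(3/2)^{|\mathcal P|}\sqrt{g^+g^-}\;n. \qedhere \]
\end{proof}

\begin{thm}\label{thm:direct}
Let $G$ be a digraph with $m$ arcs, loops allowed, such that $B(G)$ is connected. Then Algorithm~\ref{alg:digraph} computes the PFD of $G$ w.r.t.\ the direct product in $O(m)$ time and space.
\end{thm}

\begin{proof}
The digraph $K_g^\circ$ is the product of the prime digraphs $K_\ell^\circ$, where $\ell$ runs through the prime factors of $g$. So correctness follows from Lemmas~\ref{lem:primes} and~\ref{lem:marg}.

The pair $(B,w)$ is found by naming, and the PFD of $B$ takes $O(m)$ time by Theorem~\ref{thm:bigraph}. The distributions of $(\rho_i)$ and $(\gamma_i)$ are given by the weighted lists of the rows and of the columns of $B$. Thus Line~\ref{l:marg} takes $O(|I|^3|V(B)|)=O(m)$ time by Lemmas~\ref{lem:atoms} and~\ref{lem:size}. Within the same bound, we tabulate the projections of all rows and columns to $F_U$ for $U\in\mathcal P$. We can then list and name the values of the block variables for the $n$ vertices of $G$ in $O(|\mathcal P|\,n)$ time. Line~\ref{l:atoms} takes $O(|\mathcal P|^3n)$ time, which is $O(m)$ by Lemma~\ref{lem:marg}.

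The marginals are found by sorting in $O(|\mathcal P|^2n)$ time. Euclid's algorithm finds the greatest common divisor of at most $n$ numbers of size at most $n$ in $O(n)$ total time, and $g\le n$ is factored by trial division. Each factor is constructed in time proportional to its number of arcs, and these numbers have product $m$.

To obtain coordinates, number the vertices of type $(r,c)$ from $0$ to $w(r,c)-1$. Write this number in the mixed radix given by the prime factors of $g$ and the relevant values of $w_1,\dots,w_s$. This takes constant time per vertex and prime factor. A prime factor with $n'\ge2$ vertices has at least $2n'-1\ge\frac32n'$ arcs. So with $f$ prime factors we have $m\ge(3/2)^fn$, and $fn=O(m)$.
\end{proof}

\begin{thm}\label{thm:strong}
The following can be computed deterministically in $O(|V|+|E|)$ time and space:
\begin{enumerate}[(i)]
\item the PFD w.r.t.\ the strong product of a connected digraph or undirected graph $G=(V,E)$;
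\item the PFD w.r.t.\ the direct product of a connected nonbipartite undirected graph $G=(V,E)$, with loops allowed.
\end{enumerate}
\end{thm}

\begin{proof}
Direct factors of a symmetric digraph with at least one arc are symmetric. Direct factors of a digraph with a loop at every vertex have a loop at every vertex.

For (i), it follows that the strong factorizations of $G$ correspond to the direct factorizations of $G^\circ$. The bigraph $B(G^\circ)$ contains all edges $v^+v^-$, so it is connected whenever $G$ is. For (ii), $B(G)$ is the bipartite double cover of $G$, which is connected because $G$ is connected and nonbipartite. In both cases Theorem~\ref{thm:direct} applies.
\end{proof}

\subsection{Connected Bipartite Graphs}\label{sec:np}

The only connected undirected graphs not covered by Theorem~\ref{thm:strong}(ii) are the bipartite ones. A \emph{polarity} of a bipartite graph with given sides is an automorphism of order two that exchanges the sides. Lalonde \cite{La81} proved that it is NP-complete to decide whether a bipartite graph has a polarity; see also the survey in \cite{BGZ08}. Polarities are known to describe products with $K_2$ \cite{IPi08}, and a padding argument rules out all other factorizations. As before, factors may have loops.

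\begin{prop}\label{prop:np}
It is NP-complete to decide whether a connected bipartite graph is the direct product of two graphs with more than one vertex each.
\end{prop}

\begin{proof}
Membership in NP is clear. Let $X$ be a bipartite graph. We may assume that both sides have $n\ge1$ vertices. Choose a prime $\ell$ with $n+2\le\ell\le2n+4$, and add $\ell-n-1\ge1$ isolated vertices to each side. This does not affect the existence of a polarity, since a polarity exists exactly if the non-isolated part has one. Then add one more vertex to each side, adjacent to the entire opposite side. The resulting graph $Y$ is connected and has $\ell$ vertices on each side. The last two vertices are the only ones of degree $\ell$, so every polarity exchanges them. Hence $Y$ has a polarity if and only if $X$ has one.

Let $\psi$ be a polarity of $Y$. Define a graph $H$ on one side of $Y$ by joining $u$ and $v$ whenever $u$ is adjacent to $\psi(v)$. Then $Y\cong K_2\times H$.

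Conversely, let $Y\cong D\times H$ with nontrivial factors, say $|V(D)|=2$ and $|V(H)|=\ell$. Both factors are connected. One of them is bipartite, since otherwise $Y$ would contain a closed walk of odd length. If $H$ were bipartite, the sides of $Y$ would have even size, but $\ell$ is odd. So $D=K_2$, and exchanging its two vertices gives a polarity of $Y$.
\end{proof}

\section{Summary and Outlook}

Prime factors w.r.t.\ the strong product of connected digraphs can be found in linear time, and so can prime factors w.r.t.\ the direct product throughout McKenzie's class. Both results rest on one recursion for bigraphs, which halves the number of edges while affecting only one prime factor.

Some connectivity assumption is to be expected. For disconnected graphs, factorization is at least as hard as graph isomorphism; see \cite[p.~229]{Handbook} and \cite{CMM21}. For connected undirected graphs and the direct product, the problem takes linear time in the nonbipartite case and is NP-hard in the bipartite case.

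We have not treated digraphs with sources or sinks under the direct product, some of which are covered by \cite{IK07}. It would be interesting to determine the complexity when $B(G)$ consists of one nontrivial component and isolated vertices. It is also natural to ask whether slices give linear-time algorithms for products of hypergraphs.

\end{document}
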